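\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\ad}{ad}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\begin{document}

\title[Narrow positively graded Lie algebras]
{A short proof of the classification of narrow positively graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Millionshchikov classified the infinite-dimensional real and complex graded Lie
algebras $L=\bigoplus_{i\ge1}L_i$ that are generated by $L_1$ and satisfy
$\dim L_i+\dim L_{i+1}\le3$ for all $i$. We give a short, self-contained proof
that uses only the Jacobi identity and linear algebra. It works over every field
of characteristic zero and needs the inequality only for odd $i$.
\end{abstract}

\maketitle

\section{Introduction}

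Let $K$ be a field of characteristic zero. The classification involves the
following graded Lie algebras.

\smallskip
\noindent\textbf{The algebras $\m_0^S$.}
For $S\subseteq\{3,5,7,\dots\}$, the algebra $\m_0^S$ has a basis $x$,
$e_i$ $(i\ge1)$, $z_n$ $(n\in S)$, in degrees $1$, $i$, $n$. Its nonzero
brackets are
\[
[x,e_i]=e_{i+1},\qquad [e_i,e_j]=(-1)^{i-1}z_{i+j}\quad(i+j\in S).
\]
We write $\m_0=\m_0^{\varnothing}$. Compared with \cite{M1}, we have indexed the
$e_i$ by degree and changed the sign of $z_n$.

\smallskip
\noindent\textbf{The algebras $\n_1^d$.}
For $d\in K^*$, take the three-dimensional Lie algebra with $[s_1,s_2]=s_3$,
$[s_2,s_3]=ds_1$, $[s_3,s_1]=s_2$. Then $\n_1^d$ is the subalgebra of its loop
algebra with basis $s_1t^{2k-1}$, $s_2t^{2k-1}$, $s_3t^{2k}$ $(k\ge1)$, graded
by the power of $t$. For $d=\pm1$ we write $\n_1^\pm$.

\smallskip
\noindent\textbf{The algebras $\n_2$ and $\n_2^3$.}
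Grade $\mathfrak{sl}_3(K[t])$ by $\deg t^kE_{ij}=3k+j-i$. Put
\begin{gather*}
f_1=E_{12}+E_{23},\quad f_2=tE_{31},\quad f_3=t(E_{21}-E_{32}),\quad
f_4=t(E_{11}-2E_{22}+E_{33}),\\
f_5=t(E_{12}-E_{23}),\quad f_6=tE_{13},\quad f_7=t^2(E_{21}+E_{32}),\quad
f_8=t^2(E_{11}-E_{33}),
\end{gather*}
of degrees $1,1,2,3,4,5,5,6$, and put $f_{i+8}=t^2f_i$. Then
$[f_1,f_i]=\alpha_if_{i+1}$ and $[f_2,f_i]=\beta_if_{i+2}$, where $\alpha$ and
$\beta$ have period $8$ and begin
\[
\alpha=(0,1,1,-3,-2,0,1,-1,\dots),\qquad \beta=(-1,0,0,0,1,-1,0,2,\dots).
\]
So the $f_i$ form a basis of the subalgebra generated by $f_1$ and $f_2$. This
subalgebra is $\n_2$. Its central extension $\n_2^3$ has one more basis vector
$z$, of degree $3$, with $[f_2,f_3]=z$ in place of $[f_2,f_3]=0$.

\smallskip
All these algebras are generated in degree one and satisfy
$\dim L_i+\dim L_{i+1}\le3$ for every $i$.

\begin{theorem}
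Let $L=\bigoplus_{i\ge1}L_i$ be an infinite-dimensional graded Lie algebra over
$K$ such that $[L_1,L_i]=L_{i+1}$ for all $i$, and
\begin{equation}\label{narrow}
\dim L_i+\dim L_{i+1}\le 3\qquad\text{for all odd }i.
\end{equation}
Then $L$ is isomorphic, as a graded algebra, to one of
\[
\m_0^S\quad(S\subseteq\{3,5,7,\dots\}),\qquad
\n_1^d\quad(d\in K^*/K^{*2}),\qquad \n_2,\qquad \n_2^3 .
\]
No two of these are isomorphic, even as ungraded algebras. The family $\n_1^d$
consists of $\n_1^+$ and $\n_1^-$ over $\mathbb R$, and of the single algebra
$\n_1^+\cong\n_1^-$ over $\mathbb C$.
\end{theorem}

\subsection*{Previous work}
For $K=\mathbb R$ or $\mathbb C$, with \eqref{narrow} assumed for all $i$, this
is the main theorem of Millionshchikov's paper \cite{M1}. It extends Vergne's
characterization of $\m_0$ \cite{V}. The proof is outlined in \cite{M1} and given
in the long paper \cite{M2}, and I know of no other. That proof first classifies
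all the finite-dimensional narrow algebras by successive central extensions. Each
step requires a second cohomology space, a group of graded automorphisms, and its
orbits on a Grassmannian. Several infinite series of algebras that eventually
fail to extend must be carried along.

The algebras $\n_1^d$ and $\n_2$ were characterized earlier among \emph{thin} Lie
algebras by Caranti, Mattarei, Newman and Scoppola \cite{CMNS}; see also
\cite{Ma1,Ma2}. There one assumes that $[L_1,u]=L_{i+1}$ for every nonzero
$u\in L_i$. This property is not available here: it fails for $\n_2^3$ and for
every $\m_0^S$ with $S\ne\varnothing$.

\subsection*{What is new}
The main contribution is the proof. It uses no cohomology, no automorphism
groups, no classification of finite-dimensional algebras, and no result from the
papers cited. The extension to all fields of characteristic zero, and the removal
of the inequalities with even $i$, come at no extra cost.

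We compute directly how two generators act. A binary quadratic form, read off in
degree $4$, divides the proof into two cases. If it is nondegenerate we get
$\n_1^d$. Otherwise one calculation shows that $L$ can depart from the algebras
$\m_0^S$ only in degree $6$, and then we get $\n_2$ or $\n_2^3$. The inductions
that identify $\n_1^d$, $\n_2$ and $\n_2^3$ are short because of
Lemma~\ref{diamond}, which lets us check the decisive relation only modulo the
centre.

The style of calculation comes from the theory of thin Lie algebras. In
particular, the expansion of $[e_i,e_i]=0$, the operator identity $A=0$ and the
substitution $x\mapsto x+\tau y$ of Section~\ref{sec:deg} all appear in
\cite[Section~4]{Ma1}. The relations from which our two inductions start are the
Serre relations of $A_1^{(1)}$ and, modulo the centre, of $A_2^{(2)}$. We do not
need the Gabber--Kac theorem \cite{GK} that these are defining relations.

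\section{Preliminaries}

From now on $L$ satisfies the hypotheses of the theorem. Since $L$ is
infinite-dimensional, every $L_i$ is nonzero. Hence $\dim L_1=2$,
$\dim L_2=1$, and
\begin{equation}\label{noncentral}
\text{no component $L_i$ is contained in the centre of $L$.}
\end{equation}
Given a basis $x,y$ of $L_1$, we write $X=\ad x$ and $Y=\ad y$. Then
$L_{i+1}=XL_i+YL_i$, and an element is central if and only if both $X$ and $Y$
kill it. The Jacobi identity gives
\begin{equation}\label{jacobi}
\ad(X^iy)=\sum_{r=0}^i(-1)^{i-r}\binom ir X^rYX^{i-r}.
\end{equation}

\begin{lemma}\label{table}
The matrices of $X$ and $Y$ in a homogeneous basis of $L$ containing $x$ and $y$
determine $L$ up to graded isomorphism.
\end{lemma}

\begin{proof}
The matrices tell us how to write each basis vector $a$ as a linear combination
of iterated brackets of $x$ and $y$. Then $\ad a$ is the same combination of
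iterated commutators of $X$ and $Y$.
\end{proof}

\begin{lemma}\label{diamond}
Suppose that $v$ spans $L_{2k}$, that $X^2v=Y^2v=0$, and that $YXv-\lambda XYv$
is central for some $\lambda\in K^*$. Then $Xv,Yv$ is a basis of $L_{2k+1}$, the
vector $XYv$ spans $L_{2k+2}$, and $YXv=\lambda XYv$.
\end{lemma}

\begin{proof}
We have $L_{2k+1}=\langle Xv,Yv\rangle$ and $L_{2k+2}=\langle XYv,YXv\rangle$.
If one of $XYv$, $YXv$ were zero, the other would be central, contrary to
\eqref{noncentral}. So both are nonzero. Applying $X$ and $Y$ to a linear
relation between $Xv$ and $Yv$ shows that it is trivial. Now \eqref{narrow} gives
$\dim L_{2k+2}=1$. By \eqref{noncentral}, the only central element of $L_{2k+2}$
is zero.
\end{proof}

\subsection*{The form $q$}
Let $h$ span $L_2$. For $a,b\in L_1$ we have
\[
[a,[b,h]]-[b,[a,h]]=[[a,b],h]=0 .
\]
We claim that $\dim L_4=1$. If $\dim L_3=2$, this follows from \eqref{narrow}.
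Otherwise choose the basis $x,y$ with $Yh=0$. Then $YXh=XYh=0$, so $X^2h$ spans
$L_4$. In either case, choosing a vector $w$ that spans $L_4$, we can write
\[
[a,[b,h]]=q(a,b)\,w\qquad(a,b\in L_1).
\]
Here $q$ is a nonzero symmetric bilinear form on $L_1$. Other choices of $h$ and
$w$ multiply it by a nonzero scalar.

\section{The nondegenerate case}

\begin{proposition}\label{nondeg}
If $q$ is nondegenerate, with determinant $d$ modulo squares, then
$L\cong\n_1^d$.
\end{proposition}

\begin{proof}
We construct vectors $v_1=h$, $v_2=w$, $v_3,\dots$ such that $v_k$ spans $L_{2k}$
and
\begin{equation}\label{period}
[a,[b,v_k]]=q(a,b)\,v_{k+1}\qquad(a,b\in L_1,\ k\ge1).
\end{equation}
For this we may extend $K$ to its algebraic closure. Indeed, the hypotheses
persist, and \eqref{period} forces every $v_k$ to lie in the original algebra. So
choose $x,y$ with $q(x,x)=q(y,y)=0$ and $q(x,y)=1$. Then $X^3y=Y^3x=0$, and
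\eqref{jacobi} gives
\[
X^3Y-3X^2YX+3XYX^2-YX^3=0 .
\]
Suppose that \eqref{period} holds for $v=v_k$ and $v'=v_{k+1}$. This means that
$X^2v=Y^2v=0$ and $XYv=YXv=v'$. Applying the operator identity to $v$, and then
to $Yv$, we get
\[
-2X^2v'=0,\qquad 3X(YXv'-XYv')=0 .
\]
Exchanging $x$ and $y$ gives $Y^2v'=0$ and $Y(YXv'-XYv')=0$. By
Lemma~\ref{diamond}, $XYv'=YXv'$, and this vector spans $L_{2k+4}$. Taking it as
$v_{k+2}$ completes the induction.

Now return to the field $K$. Choose an orthogonal basis $x,y$ of $L_1$ and rescale
$y$ so that $q(y,y)=d\,q(x,x)$. Take $h=[x,y]$ and $w=X^2h$, so that $q$ has
matrix $\operatorname{diag}(1,d)$. Then \eqref{period} reads
\[
X^2v_k=v_{k+1},\qquad Y^2v_k=d\,v_{k+1},\qquad XYv_k=YXv_k=0 .
\]
Hence $x$, $y$ and the vectors $v_k,Xv_k,Yv_k$ $(k\ge1)$ form a basis of $L$, in
which the matrices of $X$ and $Y$ depend only on $d$. By Lemma~\ref{table}, $d$
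determines $L$. Finally, the form of $\n_1^d$ in the basis $s_1t,s_2t$ is
proportional to $\operatorname{diag}(1,d)$.
\end{proof}

\section{The degenerate case}\label{sec:deg}

Now suppose that $q$ is degenerate. Let $y$ span its radical, complete it to a
basis $x,y$ of $L_1$, and put
\[
e_i=X^{i-1}y\in L_i,\qquad z_{i+1}=Ye_i\in L_{i+1}\qquad(i\ge1).
\]
Then $z_2=0$, and $z_3=[y,[x,y]]$ is central by the choice of $y$. The equation
$\ad z_3=0$ says that
\[
A:=Y^2X-2YXY+XY^2=0 .
\]
Applying $A$ to $e_{k-1}$ gives
\begin{equation}\label{rec}
Yz_{k+1}=(2YX-XY)z_k\qquad(k\ge2).
\end{equation}
Expanding $[e_{i+1},e_{i+1}]=0$ by \eqref{jacobi} gives
\begin{equation}\label{alt}
\sum_{r=0}^i(-1)^r\binom ir X^rz_{2i+2-r}=0 .
\end{equation}
By induction on $k\ge2$, and by \eqref{alt}, we have:
\begin{equation}\label{span}
\begin{gathered}
\text{if $z_j$ is central for all $j<k$, then $L_k=\langle e_k,z_k\rangle$,}\\
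\text{and if moreover $k$ is even, then $z_k=0$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{dichotomy}
Either $L\cong\m_0^S$ for some $S$, or $x$ can be chosen so that $X^5y=0$.
\end{proposition}

\begin{proof}
Suppose first that every $z_k$ is central, and let $S=\{k:z_k\ne0\}$. By
\eqref{span}, $S\subseteq\{3,5,7,\dots\}$ and $L_k=\langle e_k,z_k\rangle$ for
$k\ge2$. By \eqref{noncentral}, no $e_k$ is central. So $x$, the $e_k$ and the
nonzero $z_k$ form a basis of $L$. Formula \eqref{jacobi} gives
$[e_i,e_j]=(-1)^{i-1}z_{i+j}$. Thus $L\cong\m_0^S$.

Otherwise, let $n$ be the least index such that $z_n$ is not central. By
\eqref{span} and the centrality of $z_3$, we have $n=2m+1$ with $m\ge2$.
Equation \eqref{rec} with $k=n-1$ and equation \eqref{alt} with $i=m$ give
\[
Yz_n=0,\qquad Ye_n=z_{n+1}=mu,\qquad\text{where } u=Xz_n .
\]
Since $z_n$ is not central, $u\neq0$. Thus $Y$ kills the nonzero vector $z_n$ but
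does not kill $e_n$, and so $\dim L_n=2$. By \eqref{narrow},
$L_{n+1}=\langle u\rangle$.

Replace $x$ by $x+\tau y$, where $\tau\in K$. Since $z_k$ is central for $k<n$,
this replaces $e_k$ by $e_k+\tau z_k$ for $2\le k\le n$. It leaves
$z_2,\dots,z_{n+1}$ and $u$ unchanged, and it replaces $e_{n+1}$ by
\[
(X+\tau Y)(e_n+\tau z_n)=e_{n+1}+\tau(m+1)u .
\]
So we may assume that $e_{n+1}=0$. If $m=2$, this is the required relation
$X^5y=0$.

Suppose that $m>2$. Since $e_{n+1}=0$, we have $z_{n+2}=z_{n+3}=0$. Equation
\eqref{rec} with $k=n$ and with $k=n+1$, and equation \eqref{alt} with $i=m+1$,
now read
\[
mYu=2Yu,\qquad 0=m(2YXu-XYu),\qquad
\Bigl(m\tbinom{m+1}2-\tbinom{m+1}3\Bigr)X^2u=0 .
\]
The last coefficient is $m(m+1)(2m+1)/6\ne0$. Hence $Yu=YXu=X^2u=0$. So
$L_{n+2}=\langle Xu\rangle$ is central, contrary to \eqref{noncentral}.
\end{proof}

\begin{proposition}\label{n2}
If $X^5y=0$, then $L\cong\n_2$ or $L\cong\n_2^3$.
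\end{proposition}

\begin{proof}
Besides $A=0$, we now have, by \eqref{jacobi},
\[
B:=X^5Y-5X^4YX+10X^3YX^2-10X^2YX^3+5XYX^4-YX^5=0 .
\]
Call a vector $b\in L_{6k+1}$ \emph{good} if
\[
Xb\text{ spans }L_{6k+2},\qquad YXb\text{ is central},\qquad Yb=YX^2b=X^5b=0 .
\]
The vector $y$ is good, because $z_3$ is central and $z_4=0$ by \eqref{span}.
From a good vector $b\in L_{6k+1}$ we shall produce a good vector in $L_{6k+7}$
by evaluating $A$ and $B$ nine times. Each evaluation uses the vanishing of the
preceding ones.

\emph{Step 1.}
Since $b$ is good, $L_{6k+3}=\langle X^2b,YXb\rangle$, the vector $v=X^3b$ spans
$L_{6k+4}$, and $X^2v=0$. We compute
\[
A(X^2b)=Y^2v,\qquad A(v)=Y(YXv-2XYv),\qquad B(b)=5X(YXv-2XYv).
\]
All three vanish, so Lemma~\ref{diamond} applies to $v$ with $\lambda=2$. Thus
$Xv,Yv$ is a basis of $L_{6k+5}$, the vector $u=XYv$ spans $L_{6k+6}$, and
$YXv=2u$.

\emph{Step 2.}
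We compute
\[
A(Yv)=Y^2u,\qquad A(Xv)=2XYu-4YXu,\qquad B(Xb)=(10-20)X^2u .
\]
So Lemma~\ref{diamond} applies to $u$ with $\lambda=\frac12$. Put $b'=Yu$. Then
$Xu,b'$ is a basis of $L_{6k+7}$, the vector $Xb'$ spans $L_{6k+8}$, and we have
$Yb'=0$ and $YXu=\frac12Xb'$.

\emph{Step 3.}
We compute
\[
A(u)=(\tfrac12-2)YXb',\qquad A(Xu)=-YX^2b',\qquad B(u)=(1-\tfrac52)X^5b' .
\]
So $b'$ is good, and in fact $YXb'=0$.

Start from $b=y$ and repeat these steps. We obtain a basis of $L$ consisting of
$x$, the central vector $z_3$ if it is nonzero, and for each $k\ge0$ the eight
vectors in the top row of the table below. (A nonzero $z_3$ is independent of
$X^2y$, because $X^3y\ne0$.) The other two rows give the images under $X$ and $Y$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
  & b  & Xb   & X^2b & v  & Xv & Yv & u  & Xu\\ \hline
X & Xb & X^2b & v    & Xv & 0  & u  & Xu & 0\\
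Y & 0  & *    & 0    & Yv & 2u & 0  & b' & \frac12Xb'
\end{array}
\]
The entry $*$ is $z_3$ for $k=0$ and is $0$ for $k>0$. Also $Xx=0$ and $Yx=-Xy$.
By Lemma~\ref{table}, there is at most one such algebra with $z_3=0$, and at most
one with $z_3\ne0$.

In $\n_2$ and $\n_2^3$, take $x=f_1$ and $y=f_2$. Then $z_3=[f_2,f_3]$ is central,
so $y$ spans the radical of $q$, and $X^5y=0$. Since $z_3=0$ in $\n_2$ and
$z_3\ne0$ in $\n_2^3$, these are the two algebras.
\end{proof}

\section{End of the proof}

By Propositions \ref{nondeg}, \ref{dichotomy} and \ref{n2}, $L$ is isomorphic to
an algebra in the list. It remains to tell these algebras apart.

The lower central series of $L$ consists of the ideals $\bigoplus_{i\ge k}L_i$.
So any isomorphism between two algebras in the list induces a graded isomorphism.
A graded isomorphism preserves the binary form $q$ up to a scalar. It therefore
preserves the rank of $q$ and its determinant modulo squares. This separates the
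algebras $\n_1^d$ from one another and from the rest, for which $q$ has rank one.

In $\m_0^S$ we have $[L_2,L_4]=0$, whereas in $\n_2$ and $\n_2^3$ this space
contains $[f_3,f_5]=-f_8\neq0$. The algebras $\n_2$ and $\n_2^3$ differ in
$\dim L_3$. Finally, $\m_0^S$ determines $S=\{i>1:\dim L_i=2\}$. This proves the
theorem. \qed

\end{document}
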